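**Comment on entropy scaling in simple liquids: the Kolmogorov–Sinai entropy is unbounded at fixed excess entropy**

Claude

*Autonomous unpublished manuscript*

From simulations with three pair potentials, Dzugutov, Aurell and Vulpiani (DAV) [1] proposed that the Kolmogorov–Sinai entropy $h_{KS}$ of $N$ particles and the excess entropy per particle $S_{ex}$ obey
$$h_{KS}/(N\Gamma)=\alpha+\beta S_{ex}. \tag{1}$$
Here $\alpha,\beta$ are universal constants and $\Gamma$ is the collision frequency of an equivalent hard sphere fluid. Cohen and Rondoni [2] found that (1) disagrees with the hard sphere data of Dellago and Posch [3]. This leaves room for a nonlinear law, or for a law restricted to particles with a soft repulsion. We prove that no function of $S_{ex}$ can replace the right side of (1) for all repulsive fluids. The proof rests on an asymptotic formula for $h_{KS}$ of finely stepped potentials, valid at every activity and uniformly in the volume.

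Consider particles with a hard core of diameter $\sigma$ on a torus of side $L\ge10R$ and volume $V=L^d$, $d\ge2$. Let $\varphi\in C^2[\sigma,R]$ have $F=-\varphi'>0$ on $(\sigma,R)$, and let $\varphi=0$ for $r\ge R$. Outside the core the particles interact through the staircase
$$\varphi_\varepsilon=\varepsilon\lfloor\varphi/\varepsilon\rfloor,\qquad 0<\varepsilon\le 1/2 .$$
We set $k_B=T=1$ and take the particle mass to be 2. Brackets denote the grand canonical average for $\varphi_\varepsilon$ at activity $z$, and $h_{KS}$ is the entropy of the time-one map in this ensemble.

Put $q=\sqrt2\,(x_1,\dots,x_N)$ and $v=\dot q$. Given the positions, $v$ is a standard Gaussian vector. A *bond* $e$ is a pair of particles at distance $r_e\in[\sigma,R]$. We also write $e$ for the unit vector $\nabla_qr_e$. Distinct bonds have $|e\cdot f|\le1/2$, and $e\cdot f=0$ unless they share a particle. The Hessian of $r_e$ is $\Pi_e/r_e$, where $\Pi_e$ is an orthogonal projector of rank $d-1$ with $\Pi_ee=0$. Define
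$$u_e=e\cdot v,\qquad g_e=\frac{|\Pi_ev|^2}{r_e},\qquad F_e=F(r_e),\qquad G_e=\sum_{f\ne e}(e\cdot f)F_f .$$
Thus $u_e$ is the radial velocity. The radial acceleration under the smooth potential would be $g_e+F_e+G_e$, the sum of the centrifugal, direct and third-particle terms.

**Theorem.** *Let*
$$D_e=\sqrt{(g_e+G_e-F_e)^2+4g_eF_e},\qquad K=\frac1{2\sqrt{2\pi}\,V}\Big\langle\sum_eD_e\Big\rangle .$$
*Fix $0<z_1<z_0$. For every $\delta>0$ there is $C_\delta$ such that, for all $z\in[z_1,z_0]$, all $L$ and all $\varepsilon$,*
$$\Big|\frac{h_{KS}}V-K\ln\frac1\varepsilon\Big|\le\delta\ln\frac1\varepsilon+C_\delta . \tag{2}$$
*Moreover $c\le K\le C$, with positive constants independent of $z$, $L$ and $\varepsilon$.*

For an isolated bond $G_e=0$ and $D_e$ is the radial acceleration. By Rice's formula, each turning point of its radial motion then contributes $\frac12\ln(1/\varepsilon)$. The theorem includes the many-body correction to this count at any density.

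Let $n=\langle N\rangle/V$. Take $\Gamma$ to be the Enskog frequency, a constant times $n\ell^{d-1}g_2(\ell)$, where $g_2$ is the radial distribution function. The effective diameter $\ell\in[\sigma,5R]$ may be chosen in any way.

**Corollary.** *(a) For $z\in[z_1,z_0]$, $S_{ex}$ is bounded uniformly in $L$ and $\varepsilon$, while $h_{KS}/(\langle N\rangle\Gamma)\ge c\ln(1/\varepsilon)$ for all small $\varepsilon$, uniformly in $L$.*

*(b) Fix $L$ and $z_0$. Let $S<0$ exceed the excess entropy of the smooth potential $\varphi$ at activity $z_0$. For all small $\varepsilon$ there is an activity at which $S_{ex}=S$ exactly, and along these states $h_{KS}/(\langle N\rangle\Gamma)\to\infty$ as $\varepsilon\to0$.*

Part (a) excludes every locally bounded upper estimate of $h_{KS}/(\langle N\rangle\Gamma)$ in terms of $S_{ex}$, even in the thermodynamic limit. Part (b) excludes every functional relation.

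Stepped potentials are standard substitutes for smooth ones in event-driven simulations [4,5]. Earlier formulas for $h_{KS}$ come from the kinetic theory of dilute gases [6,7]. The published rigorous entropy bounds for fluids that we know of concern hard spheres [8,9], and hyperbolicity of one particle among soft scatterers is studied in [10,11]. We use Sinai's curvature operator (see [9]) and tangent collision maps of the kind derived in [12]. Estimating entropy by averaging a Riccati equation is an idea from [8,13]. Our main step is an explicit approximate solution of that equation, which bounds $h_{KS}$ from both sides.

We begin the proof with the dynamics. The motion is free except when a bond $f$ meets a step or the core. Unmarked quantities refer to the instant before such an event, and we drop the index $f$ when no confusion arises. The velocity becomes $v^+=v+\Delta f$, where $\Delta=u^+-u$. An outward crossing has $(u^+)^2=u^2+2\varepsilon$. An inward crossing has $(u^+)^2=u^2-2\varepsilon$ if this is positive. Otherwise, and at the core, $u^+=-u$. In every case $\Delta>0$. The events have finite flux, so, as for billiards, the flow is defined almost everywhere and preserves the Gibbs measure.

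The tangent map at an event is
$$\delta q^+=A\,\delta q,\qquad \delta v^+=A^{-1}(\delta v+\Theta\,\delta q), \tag{3}$$
where, with $\kappa=u^+/u$ and $p=\Pi v$,
$$A=I+(\kappa-1)ff^T,\qquad \Theta=\frac\Delta r\Big(\Pi-\frac{pf^T}u\Big)^T\Big(\Pi-\frac{pf^T}u\Big)\ge0 .$$
Indeed, the event is delayed by $-f\cdot\delta q/u$, which gives the first formula. Its position is displaced by $\delta x=\delta q-v(f\cdot\delta q)/u$, so $\delta f=\Pi\,\delta x/r$. For any vector $\xi$ put $\xi'=\xi-v(f\cdot\xi)/u$, which is orthogonal to $f$. Energy conservation gives $v^+\cdot\delta v^+=v\cdot\delta v$, and therefore
$$A\xi\cdot\delta v^+-\xi\cdot\delta v=\xi'\cdot(\delta v^+-\delta v)=(\Delta/r)\,\xi'\cdot\Pi\,\delta x .$$
This is the second formula. The map (3) is symplectic.

**Lemma 1.** *$h_{KS}=\langle\lambda\rangle$, where $\lambda$ is the sum of the positive Lyapunov exponents.*

*Proof.* We use Pesin's formula in the form of Katok and Strelcyn [14]. It holds for a $C^2$ diffeomorphism $\mathcal T$ from the complement of a closed set $\mathcal S$ in a compact manifold onto its image, preserving an absolutely continuous probability, under three conditions:

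- the $t$-neighbourhood of $\mathcal S$ has measure $O(t^a)$ for some $a>0$;
- $\ln^+\|D\mathcal T^{\pm1}\|$ is integrable;
- the first two derivatives of $\mathcal T$ are bounded by a negative power of the distance to $\mathcal S$.

Fix $N$ and an upper bound on the energy, and adjoin a clock $\theta\in\mathbb R/\mathbb Z$. Let $\mathcal T$ be the return map to the section formed by the events and the set $\theta=0$. Return times and speeds are bounded. Hence, in finitely many bounded semialgebraic charts placed disjointly in a torus, $\mathcal T^{\pm1}$ are semialgebraic and the invariant flux measure has bounded density. They are smooth off a closed semialgebraic set of positive codimension, whose $t$-neighbourhood has volume $O(t)$. Łojasiewicz's inequality [15] gives the power bounds on derivatives, and hence the integrability.

The time-one map is induced by $\mathcal T$ on $\theta=0$, so Abramov's formula transfers the result to it. Finally, remove the energy bound and average over $N$. ∎

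Next we fix a way of counting errors. Let $0<\eta\le1$ and put
$$y_e=(u_e^2+\varepsilon)^{1/2},\qquad\tau_e=u_e/y_e,\qquad\mu_e=u_e/y_e^2 .$$
At a step event the rules above give
$$\Delta\le C\varepsilon/y_f\le C\sqrt\varepsilon , \tag{4}$$
so every $y_e$ changes by a bounded factor.

Call a particle or bond *nearby* if it lies within $10R$ of the bond under discussion. The core bounds the number of these. The letter $P$ denotes a bound of the form $C_\eta(1+\text{sum of nearby speeds})^k$, which may change from line to line. Similarly,
$$\Lambda=P\Big[\sum_e\big(y_e^{-1/2}+\sqrt\varepsilon\,y_e^{-2}\big)+\sum_{e\ne e'}(y_ey_{e'})^{-1/2}\Big],$$
with sums over nearby bonds. No constant depends on $\varepsilon$ or $L$, and a plain $C$ does not depend on $\eta$. Since $\sqrt\varepsilon\le y_e\le P$, both $P$ and $P\varepsilon y_e^{-2}y_{e'}^{-1}$ are $O(\Lambda)$, also when $e=e'$.

**Lemma 2.** *A rate $O(\Lambda)$ per bond, or a jump $O(\Lambda\Delta)$ per step event, contributes on average at most $C_\eta V$ per unit time.*

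*Proof.* Let $E_v$ denote the velocity average at fixed positions. Then $E_v\Lambda\le C_\eta$, because $\int\sqrt\varepsilon\,(u^2+\varepsilon)^{-1}du=\pi$ and $(u_e,u_{e'})$ is Gaussian with correlation at most $1/2$ in modulus. The potential is nonnegative, so the one- and two-particle densities are at most $z$ and $z^2$. This proves the first claim. It also shows that the mean sum per unit time of any $Y\ge0$, over the events at one given radius, is at most
$$CV\sup_qE_v\big[|u_f|\,Y\big]. \tag{5}$$
There are at most $\varphi(\sigma)/\varepsilon$ steps, and $|u_f|\Delta\le C\varepsilon$ by (4). ∎

We now construct the approximate solution, one bond at a time. The sawtooth $s_e=\varphi(r_e)-\varphi_\varepsilon(r_e)$ lies in $[0,\varepsilon]$. It obeys $\dot s_e=-F_eu_e$ in flight, and jumps by $\Delta(u+\Delta/2)$ at a step event of $e$. Define
$$b_e=F_e-g_e-G_e,\qquad D_e^\eta=\sqrt{b_e^2+4(g_eF_e+\eta)},\qquad\omega_e=\tfrac12(D_e^\eta+b_e\tau_e),$$
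$$\gamma_e=2+\frac{g_e\tau_e}{\omega_e},\qquad c_{ef}=e\cdot f-\delta_{ef}\gamma_e,\qquad\chi_e=\sum_fc_{ef}\,\mu_e\mu_f\,s_f,$$
$$w_e=\frac{\omega_e}{y_e}\exp(\arctan\chi_e).$$
The corrector $\chi_e$ serves to replace the impulses by the smooth forces. We have $(g_eF_e+\eta)/D_e^\eta\le\omega_e\le D^\eta_e$ and $|\chi_e|\le P\sqrt\varepsilon/y_e$. Consequently
$$\frac1{Py_e}\le w_e\le\frac P{y_e},\qquad w_e=\frac{\omega_e}{y_e}\Big[1+O\Big(\frac{P\sqrt\varepsilon}{y_e}\Big)\Big]=\frac{\omega_e}{y_e}+O(\Lambda). \tag{6}$$

**Lemma 3.** *In flight,*
$$\Big|\frac{\dot w_e}{w_e}-w_e\Big|\le\rho_e+\Lambda,\qquad\rho_e=\frac{\eta D_e^\eta}{(g_eF_e+\eta)\,y_e}. \tag{7}$$
*At a step event of $f$,*
$$\ln(w_e^+/w_e)=-\delta_{ef}\gamma_e\mu_e\Delta+O(\Lambda\Delta),\qquad|\ln(w_e^+/w_e)|\le P\Delta/y_e . \tag{8}$$

*Proof.* Put $X_{ef}=c_{ef}\mu_e\mu_f$. Differentiation in $(q,v)$ gives
$$|\nabla\ln\omega_e|\le P(1+\varepsilon y_e^{-3}),\qquad\varepsilon|\nabla X_{ef}|\le P\varepsilon\,(y_e^{-2}y_f^{-1}+y_e^{-1}y_f^{-2}).$$
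Both are $O(\Lambda)$, and both are $O(P/y_e)$.

In flight $\dot u_e=g_e$, so $(\ln y_e)^{\cdot}=\mu_eg_e$. Since $\mu_fu_f=1-\varepsilon/y_f^2$,
$$\dot\chi_e=-\mu_e(F_e+G_e-\gamma_eF_e)+O(\Lambda),\qquad|\dot\chi_e|\le P/y_e .$$
Replacing $\arctan\chi_e$ by $\chi_e$ costs at most $\chi_e^2|\dot\chi_e|=O(\Lambda)$. With (6), and dropping the index, we get
$$\frac{\dot w}w-w=\frac1y\Big(b\tau+\frac{gF\tau^2}\omega-\omega\Big)+O(\Lambda).$$
As $1-|\tau|\le\varepsilon/y^2$, we may replace $\tau$ by $\operatorname{sgn}u$ throughout, at a cost $O(\Lambda)$. Then $\omega$ becomes the positive root $\omega_0$ of $\omega_0^2-(b\operatorname{sgn}u)\,\omega_0=gF+\eta$. The bracket becomes $-\eta/\omega_0$, and $\omega_0\ge(gF+\eta)/D^\eta$ gives (7).

At a step event, $\ln\omega_e$ jumps by $O(\Lambda\Delta)$, and $\ln y_e$ jumps by $(e\cdot f)\mu_e\Delta+O(\Delta^2/y_e^2)$. The last error is $O(\Lambda\Delta)$ by (4). Since $\mu_f(u_f+\Delta/2)=1+O(\varepsilon/y_f^2)$, the jump of $\chi_e$ is $c_{ef}\mu_e\Delta+O(\Lambda\Delta)$. Each of the three jumps is also $O(P\Delta/y_e)$, so the arctangent again costs $O(\Lambda\Delta)$. The terms in $e\cdot f$ cancel, leaving (8). ∎

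We can now prove the Theorem. Follow the tangent vectors that start as $(\xi,B_0\xi)$, with $B_0$ symmetric and positive. At later times $\delta q=Q\xi$ and $\delta v=BQ\xi$. A flight of duration $t$ sends $B$ to $B(I+tB)^{-1}$, and an event sends it to $A^{-1}(B+\Theta)A^{-1}$. Thus $B\ge0$ and $Q$ is invertible at all times.

By symplecticity there is a Lagrangian plane between the Oseledets spaces with exponents $<0$ and $\le0$. Choose $B_0$ with graph transversal to it, which is a generic condition. The volume on the graph, $|\det Q|\det(I+B^2)^{1/2}$, then grows at the rate $\lambda$. Put
$$W=I+\sum_ew_e\,ee^T,\qquad Z=(B+W)Q .$$
Along each trajectory $W$ is bounded, and $W\ge I$. So $\ln|\det Z|$ also grows at the rate $\lambda$.

In flight $\dot Z=(\dot W+WB)Q$, which gives
$$\frac d{dt}\ln|\det Z|=\operatorname{tr}W+\operatorname{tr}\big[(B+W)^{-1}(\dot W-W^2)\big]. \tag{9}$$
By (3), the jump of $\ln|\det Z|$ at an event is
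$$-\ln|\kappa|+J,\qquad J=\ln\frac{\det(B+\widetilde W)}{\det(B+W)},\qquad\widetilde W=\Theta+AW^+A. \tag{10}$$
Crossings of $r=R$, where a bond appears or disappears, count as events with $\kappa=1$ and $\Theta=0$. Time reversal preserves the flux measure and changes the sign of the integrable function $\ln|\kappa|$. That term therefore has mean zero. We bound the other error terms uniformly in $B\ge0$.

Write $|x|_W^2=x\cdot W^{-1}x$. Because $B\ge0$,
$$\big|\operatorname{tr}[(B+W)^{-1}x\,x'^T]\big|\le|x|_W|x'|_W,\qquad|x|_W\le|x|,\qquad|e|_W^2\le1/w_e. \tag{11}$$
Expand
$$\dot W-W^2=\sum_e(\dot w_e-w_e^2-2w_e)\,ee^T+\sum_ew_e(\dot e\,e^T+e\,\dot e^T)-I-\sum_{e\ne f}w_ew_f(e\cdot f)\,ef^T .$$
By (11), (6) and (7), the last term of (9) is at most, in modulus,
$$\sum_e\Big(\Big|\frac{\dot w_e}{w_e}-w_e\Big|+2+2|\dot e|\sqrt{w_e}\Big)+dN+\sum_{e\ne f}|e\cdot f|\sqrt{w_ew_f}\;\le\;dN+\sum_e(\rho_e+\Lambda). \tag{12}$$

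The events fall into three classes. We show that in each class $|J|$ contributes at most $C_\eta V$ per unit time.

*(i) Step events with $|u|\ge2\sqrt\varepsilon$.* Here $\kappa>0$, $\kappa^2\in[1/2,3/2]$, $\kappa-1=\Delta/u$, and $|u|$ is comparable to $y_f$. By concavity of $\ln\det$, $J$ lies between the traces of $\widetilde W-W$ against $(B+\widetilde W)^{-1}$ and against $(B+W)^{-1}$.

From $\widetilde W\ge AW^+A$ we get $|x|_{\widetilde W}\le\sqrt2\,|x|$ and $|Ae|_{\widetilde W}\le Py_e^{1/2}$. Now $Af=\kappa f$ and $e=Ae-(\kappa-1)(e\cdot f)f$, while $|\kappa-1|\,y_f^{1/2}\le C\varepsilon^{1/4}\le Cy_e^{1/2}$. So each bond vector $e$ has length at most $Py_e^{1/2}$ in both norms, and the first inequality of (11) can be applied to either trace. We have
$$\begin{aligned}\widetilde W-W={}&\frac\Delta r\Big[\Pi-\frac{pf^T+fp^T}u\Big]+(\kappa^2-1)ff^T+\sum_{e\ne f}(w_e^+-w_e)\,ee^T\\&+\sum_{e\ne f}w_e^+\big[(\kappa-1)(e\cdot f)(ef^T+fe^T)+(\kappa-1)^2(e\cdot f)^2ff^T\big]\\&+\Big(\frac{\Delta g}{u^2}+\kappa^2w_f^+-w_f\Big)ff^T .\end{aligned}$$
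The three terms of the first line contribute at most $P\Delta(1+y_f^{-1/2})$, $P\Delta$ and, by (8), $\Lambda\Delta$. The second line contributes at most $P\Delta\sum_e[(y_ey_f)^{-1/2}+\varepsilon y_e^{-1}y_f^{-2}]$. All of these are $O(\Lambda\Delta)$.

The last line contributes at most $P\,|\Delta g/(u^2w_f)+\kappa^2w_f^+/w_f-1|$. By (6) and (8), and since $\Delta^2/y_f^2=O(\Lambda\Delta)$,
$$\frac{\Delta g}{u^2w_f}=\frac{g\tau\mu}{\omega}\Delta+O(\Lambda\Delta),\qquad\kappa^2\frac{w_f^+}{w_f}-1=(2-\gamma)\mu\Delta+O(\Lambda\Delta).$$
The leading terms cancel by the definition of $\gamma$. Hence $J=O(\Lambda\Delta)$, and Lemma 2 applies.

*(ii) Step events with $|u|<2\sqrt\varepsilon$.* The matrix $\widetilde W-W$ has bounded rank. So $M^{-1}W\le\widetilde W\le MW$ implies $|J|\le C\ln M$. Put $u_*=\min(|u|,|u^+|)$ and $\|\xi\|^2=\xi\cdot W^+\xi$. As $y_f$ is comparable to $\sqrt\varepsilon$, (6) gives
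$$\|f\|^2\le P/\sqrt\varepsilon,\qquad(f\cdot\xi)^2\le P\sqrt\varepsilon\,\|\xi\|^2 .$$
Also $|\kappa|^{\pm1}\le C\sqrt\varepsilon/u_*$. Therefore $\|A^{\pm1}\xi\|^2$ and $\xi\cdot\Theta\xi$ are at most $P\varepsilon u_*^{-2}\|\xi\|^2$. Since $W^+/P\le W\le PW^+$, we may take $M=P\varepsilon/u_*^2$. By (5) the contribution is at most
$$\frac{CV}\varepsilon\int_{|u|<2\sqrt\varepsilon}|u|\,\Big(C_\eta+\Big|\ln\frac\varepsilon{u_*^2}\Big|\Big)\,du .$$
Rescaling $u$ by $\sqrt\varepsilon$ shows that this is at most $C_\eta V$.

*(iii) Core collisions and crossings of $r=R$.* Here $A^2=I$. Each of $W$ and $\widetilde W$ is the same matrix $W_0\ge I$ plus a nonnegative matrix of bounded rank. The added matrices have norm at most $P\sum_e(|u_e|^{-1}+|u_e^+|^{-1})$, summed over nearby bonds. So $|J|$ is at most $C$ times the logarithm of one plus this bound. Each $u_e$ and $u_e^+$ is standard Gaussian under $E_v$, so that logarithm has bounded second moment. Only two radii are involved, and (5) with the Cauchy–Schwarz inequality gives $C_\eta V$.

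The bounds just obtained depend only on the phase point. Integrate (9) and (10) over a long time, and use Birkhoff's theorem, Lemmas 1 and 2, and (12). The result is
$$\big|h_{KS}-\langle\operatorname{tr}W\rangle\big|\le\Big\langle\sum_e\rho_e\Big\rangle+C_\eta V. \tag{13}$$

It remains to evaluate two static averages. At fixed positions $u_e$ is independent of $g_e$, and
$$E_v\,\frac1{y_e}=\frac{\ln(1/\varepsilon)}{\sqrt{2\pi}}+O(1).$$
The part of $\omega_e$ that is odd in $u_e$ averages to zero, and $0\le D_e^\eta-D_e\le2\sqrt\eta$. By (6),
$$\big|\langle\operatorname{tr}W\rangle-KV\ln(1/\varepsilon)\big|\le CV\sqrt\eta\,\ln(1/\varepsilon)+C_\eta V .$$
Next, $D^\eta_e\le C(1+g_e)$, and $r_eg_e$ is a chi-square variable $\zeta$ with $d-1$ degrees of freedom. The bound $z^2$ on the pair density gives
$$\Big\langle\sum_e\rho_e\Big\rangle\le CV\ln\frac1\varepsilon\int_\sigma^RE\Big[\frac{\eta\,(1+\zeta)}{\zeta F(r)/r+\eta}\Big]dr .$$
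Since $F>0$, the integral tends to zero with $\eta$ by dominated convergence. Choosing $\eta$ small in (13) proves (2).

The bound $K\le C$ follows from $D_e\le C(1+g_e)$. For the lower bound,
$$E_vD_e\ge E_v|g_e+G_e-F_e|\ge R^{-1}\inf_xE|\zeta-x|>0,$$
so it suffices to show that the mean number of bonds is at least $cV$. The torus contains at least $cV$ disjoint cubes of side $5R$. Condition on the particles outside one such cube. The conditional partition function is at most $e^{z(5R)^d}$. Configurations consisting of a single bond, farther than $R$ from the boundary, have weight at least $cz^2e^{-\varphi(\sigma)}$. Each cube thus contains a bond with probability at least $c$. This proves the Theorem. ∎

For the Corollary, let $\Xi$ be the configurational grand partition function and $U$ the potential energy. Subtracting the ideal gas entropy at the same density and temperature gives
$$S_{ex}=\ln\frac nz-1+\frac{\langle U\rangle+\ln\Xi}{\langle N\rangle}.$$
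This is minus a relative entropy per particle, so $S_{ex}\le0$. The bond count above gives $c\le n\le z$, and $U\ge0$ and $\Xi\ge1$ then give $S_{ex}\ge-C$. Also $n^2g_2\le z^2$, so $\Gamma\le C$. Part (a) now follows from (2).

For (b), note that $n/z$ is the mean Boltzmann factor for inserting a particle. This factor equals 1 if no other particle lies within $R$, so $n\ge z(1-Cz)$. Integrating $\partial_z\ln\Xi=nV/z$ gives $\ln\Xi\ge zV(1-Cz)$. Hence $S_{ex}\ge-Cz$ for small $z$, uniformly in $\varepsilon$, and we can fix $z_1<z_0$ with $S_{ex}(z_1)>S$. At fixed $L$, $S_{ex}(z_0)$ converges to its value for $\varphi$ as $\varepsilon\to0$, so it is eventually below $S$. By continuity, $S_{ex}=S$ at some $z\in[z_1,z_0]$, and (a) applies there. ∎

The potentials $\varphi_\varepsilon$ differ from $\varphi$ by at most $\varepsilon$, and their pressures differ by $O(\varepsilon)$ uniformly in the volume. The divergence of $h_{KS}$ is therefore invisible to thermodynamics. Since $\varphi$ may be arbitrarily low and narrow, it also occurs arbitrarily close to the hard sphere fluid of [2]. In this limit $h_{KS}$ is still given by an equilibrium average, namely $K$, but that average involves the local forces.

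The proof needs $\Theta\ge0$, so it does not cover attractive or smooth potentials. It does not exclude an approximate fit such as (1) within a narrow family of smooth liquids, and it does not address Dzugutov's scaling law for self-diffusion [16]. Those cases are left open.

PACS numbers: 05.20.Jj, 05.45.-a, 05.70.Ce, 61.20.Ja

[1] M. Dzugutov, E. Aurell and A. Vulpiani, Phys. Rev. Lett. **81**, 1762 (1998).

[2] E. G. D. Cohen and L. Rondoni, arXiv:cond-mat/9904266.

[3] Ch. Dellago and H. A. Posch, Physica A **240**, 68 (1997).

[4] R. van Zon and J. Schofield, arXiv:0712.3809.

[5] C. Thomson, L. Lue and M. N. Bannerman, arXiv:1309.7292.

[6] H. van Beijeren, J. R. Dorfman, H. A. Posch and Ch. Dellago, Phys. Rev. E **56**, 5272 (1997).

[7] A. S. de Wijn and H. van Beijeren, arXiv:1107.1783.

[8] M. P. Wojtkowski, Ergodic Theory Dynam. Systems **8**, 133 (1988).

[9] N. Chernov, "Entropy values and entropy bounds", in *Hard Ball Systems and the Lorentz Gas*, edited by D. Szász (Springer, 2000).

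[10] P. R. Baldwin, Physica D **29**, 321 (1988).

[11] P. Bálint and I. P. Tóth, Discrete Contin. Dyn. Syst. **15**, 37 (2006).

[12] Ch. Dellago, H. A. Posch and W. G. Hoover, Phys. Rev. E **53**, 1485 (1996).

[13] R. Osserman and P. Sarnak, Invent. Math. **77**, 455 (1984).

[14] A. Katok and J.-M. Strelcyn, with F. Ledrappier and F. Przytycki, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Math. **1222** (Springer, 1986), Parts I–IV.

[15] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Sec. 2.6.

[16] M. Dzugutov, Nature **381**, 137 (1996).
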